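\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\Spin{\operatorname{Spin}}
\def\map{\operatorname{Map}}
\def\coker{\operatorname{coker}}
\def\tor{\operatorname{Tor}}

\begin{document}

\title{Compact Lie Groups, Homogeneous Spaces, \\ and $K$-Theory Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the localization with respect to mod $p$ $K$-theory of every simply connected compact Lie group $G$, and of its classifying space, at every prime $p$. Each is obtained by adjusting the first two homotopy groups of a three-stage tower. The layers of the tower are products of real, complex and quaternionic $K$-theory spaces, and its $k$-invariants are constructed from the representation ring of $G$. At $p=2$ this settles the cases of $E_6$ and $\Spin(4m+2)$ that were left open by Bousfield and Davis. We then determine the localization of every simply connected compact homogeneous space with torsion-free second homotopy group, and of the analogous biquotients, and show that it preserves $v_1$-periodic homotopy groups.
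\end{abstract}

\section{Introduction}

Bousfield showed in \cite{B75} that every space $X$ admits a terminal map
$$X \longrightarrow LX$$
among the maps out of $X$ that are isomorphisms in mod $p$ $K$-homology. The construction is transfinite, and the space $LX$ has been identified in few cases. It is known for infinite loop spaces \cite{B82}, and Mahowald and Thompson \cite{MT} found it for odd spheres. For $p$ odd, Bousfield \cite{B99} treated a large class of spaces with exterior $K$-cohomology, including the simply connected compact Lie groups. In each of the last two results, $LX$ is essentially the fiber of a map between two infinite loop spaces.

The prime $2$ is harder, because real $K$-theory intervenes. Bousfield \cite{B07} obtained a description of the same kind under a splitting hypothesis. For Lie groups the hypothesis is verified through a condition on the representation ring, and Davis \cite{Davis} proved that this condition holds for a simply connected compact simple group exactly when the group is neither $E_6$ nor $\Spin(4m+2)$ with $m$ not a power of $2$. As far as we know, the localizations of these groups have remained undetermined. The same is true, at any prime, of classifying spaces and of general homogeneous spaces. These present a further difficulty. For $H$-spaces the map $X\to LX$ preserves $v_1$-periodic homotopy groups \cite{B97}, but in general a $K$-theory equivalence need not do so \cite{LS}.

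In this paper we treat all of these groups and their classifying spaces by one construction. Let $G$ be a simply connected compact Lie group. Let $A$ be the product of one $BO$ for each real fundamental representation, one $BSp$ for each quaternionic one, and one $BU$ for each conjugate pair of complex ones, all completed at $p$. Let $A'=A$ if $p$ is odd. If $p=2$, let $A'$ be $A$ with each $BSp$ replaced by $BO$. Fix an odd integer $g>1$, prime to $p$, that topologically generates $\Z_p^\times/\{\pm1\}$; for $p=2$ take $g=3$. Write $\psi=\psi^g$, and define $\theta$ by $\psi^p x=x^p+p\,\theta x$. In the representation ring, the reduced fundamental representations $x=(x_j)$ satisfy polynomial relations
$$\psi x=S(x),\qquad \theta x=P(x).$$
Finally, for a pointed space $W$, let $\wt P^2W$ be the fiber of the map from the universal cover of its base component to $K(\pi_2W/\text{torsion},2)$.

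\begin{thm}[Main theorem]\label{intro1}
Let $G$ be a simply connected compact Lie group and $p$ any prime. There are fiber sequences
$$E\longrightarrow A\xrightarrow{\ (\psi-S,\ \theta-P)\ }A\times A',
\qquad Y\longrightarrow E\xrightarrow{\ w\ }\Omega A',$$
in which $w$ is a secondary operation arising from the identity $\theta\psi=\psi\theta$, and there is a map $BG\to Y$ that induces equivalences
$$LBG\simeq \wt P^2Y,\qquad LG\simeq \wt P^2(\Omega Y).$$
\end{thm}

For example, at $p=2$ we have $A=A'=BO^2\times BU^2$ for $E_6$, and $A=A'=BO^{2m-1}\times BU$ for $\Spin(4m+2)$.

Following Bousfield, we call $X$ \emph{durable} if $X\to LX$ is an isomorphism on $v_1$-periodic homotopy groups. The proof of the main theorem shows that $BG$ is durable, and this lets us pass to homogeneous spaces.

\begin{thm}\label{intro2}
Let $G$ be a simply connected compact Lie group, and let $H\subset G$ be a closed connected subgroup with $\pi_1H$ torsion-free. Then $BH$ and $G/H$ are durable, and $L(G/H)$ is obtained from the fiber of $LBH\to LBG$ by an explicit modification of $\pi_1$ and $\pi_2$.
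\end{thm}

The precise statement, which includes biquotients, is Theorem~\ref{homog}. It applies to all generalized flag manifolds, for instance. We do not treat subgroups whose fundamental group has torsion.

Unlike the constructions of \cite{B99,B07}, ours does not realize the primitive elements of $K^*(G)$ by a spectrum. We make the relation $\psi x=S(x)$ a $k$-invariant, with all of its nonlinear terms, so no splitting is required. The price is a third stage. The tower ends there because its layers include real and quaternionic $K$-theory: the group $\Z_2^\times$ has infinite cohomological dimension, while $\Z_2^\times/\{\pm1\}$ has dimension one. Using these theories together to obtain finite resolutions is the idea behind Bousfield's united $K$-theory \cite{B90}. Presentations by generators and $\theta$-relations also occur, at odd primes, in the work of Kjaer \cite{Kjaer} and van Nigtevecht \cite{vN} on $K$-theory cochains.

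We never compute the $K$-theory of $Y$ directly. Instead we show that $BG\to Y$ is an equivalence in $v_1$-periodic homotopy. Here our essential input is Bousfield's calculation \cite{B05} of the complex $K$-cohomology of the spectrum $\Phi G$, recalled as Theorem~\ref{good}. The $v_1$-periodic homotopy groups of Lie groups are already known \cite{B05,Davis}; our results concern the spaces $LX$.

Section~2 recalls the functor $\Phi$ and proves a criterion for recognizing a localization. Section~3 contains the algebra behind the two $k$-invariants. In Section~4 we build the tower and prove the theorems.

\section{Localization and $v_1$-stabilization}

Throughout, $K$, $KO$ and $KSp$ are the $p$-completed periodic spectra, and $BU$, $BO$ and $BSp$ are the base components of their zeroth spaces. Thus $K^*(X)$ has coefficients in $\Z_p$. The words \emph{local} and \emph{acyclic} refer to $K/p$. The spaces $BU$, $BO$ and $BSp$ are local, and homotopy limits of local spaces are local. Since $K(\Z_p,2)$ is a retract of $BU$, it is local, and hence so is $K(\Z/p,1)$.

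\subsection{The Functor $\Phi$}

We use the following properties of the Bousfield--Kuhn functor; see \cite{B94,B01,Kuhn}.

\begin{thm}\label{phi}
There is a functor $\Phi$ from pointed spaces to local spectra with these properties.
\begin{enumerate}
\item[(1)] It preserves homotopy pullbacks, and $\Phi\Omega^\infty\mathcal E\simeq\mathcal E$ naturally for local spectra $\mathcal E$.
\item[(2)] There are natural isomorphisms $\pi_*(\Phi X;\Z/p^n)\cong v_1^{-1}\pi_*(X;\Z/p^n)$, compatible with (1). In particular $\Phi$ inverts passage to connected covers, and $p$-completion of simply connected spaces.
\item[(3)] If $\Phi F\simeq *$, then all sufficiently connected covers of $F$ are acyclic.
\end{enumerate}
\end{thm}

A map inverted by $\Phi$ is a \emph{$v_1$-equivalence}. Put
$$\Gamma=\Z_p^\times/\{\pm1\},\qquad \Lambda=\Z_p[[\Z_p^\times]].$$
The Adams operations identify $K^0(K)$ with $\Lambda$. The $\Lambda$-modules $K^0(KO)$ and $K^0(KSp)$ are each isomorphic to $\Z_p[[\Gamma]]$, generated by the complexification map. The group $K^1$ vanishes on all three spectra (see \cite{Ravenel,B05}).

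A class $x\in\wt K^0(X)$ on a connected space is a map $X\to BU$, so it has a \emph{stabilization} $\Phi x\in K^0(\Phi X)$. The next lemma is standard; compare \cite{B05}.

\begin{lemma}\label{stab}
Stabilization is additive and commutes with $\psi^n$ for $n\in\Z_p^\times$. Moreover $\Phi(xy)=0$ and $\Phi(\theta x)=0$ for all $x,y\in\wt K^0(X)$.
\end{lemma}

\begin{proof}
The first sentence follows from Theorem~\ref{phi}(1). Multiplication $BU\times BU\to BU$ is null on both axes, and $\Phi(BU\times BU)=K\vee K$, so $\Phi$ takes it to zero. The map $\theta\colon BU\to BU$ multiplies $\pi_{2m}$ by $p^{m-1}$. By Theorem~\ref{phi}(2), $\Phi\theta$ therefore acts as zero on $\pi_{2m}(K;\Z/p^n)$ for all $m$ and $n$. An element of $\Lambda$ is determined by its action on $\pi_*K$, so $\Phi\theta=0$.
\end{proof}

Let $G$ be a simply connected compact Lie group with fundamental representations $\rho_j$, $j\in J$, and set $x_j=\rho_j-\dim\rho_j$. Then $R(G)=\Z[x_j]$. By \cite{AS} we have $K^0(BG)=\Z_p[[x_j]]$ and $K^1(BG)=0$. By \cite{Hodgkin}, $K^*(G)$ is the exterior algebra on the loop suspensions $\sigma x_j\in K^{-1}(G)$.

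Let $Q$ be the module of indecomposables of $K^0(BG)$. It is free over $\Z_p$ on the classes $q_j$ of the $x_j$, and $\sigma$ identifies it with the primitives in $K^{-1}(G)$. It carries commuting actions of $\Lambda$ and $\theta$. By the Chern character, $Q\otimes\Q$ is a sum of lines, one for each degree $d$ of the Weyl group, on which
\begin{equation}\label{eigen}
\psi^n=n^d,\qquad \theta=p^{d-1}.
\end{equation}
In particular $\theta$ is injective on $Q$.

The following theorem of Bousfield \cite{B05} says, in his terminology, that $G$ is $\hat K\Phi$-good. For odd $p$ see also \cite{B99}.

\begin{thm}\label{good}
For every simply connected compact Lie group $G$ and every prime $p$, we have $K^0(\Phi G)=0$, and stabilization induces an isomorphism $Q/\theta Q\to K^{-1}(\Phi G)$.
\end{thm}

Since $\Phi BG\simeq\Sigma\Phi G$, this says that $K^1(\Phi BG)=0$ and that $q_j\mapsto\Phi x_j$ is an isomorphism $Q/\theta Q\to K^0(\Phi BG)$.

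\subsection{Recognizing a Localization}

\begin{defn}
A pointed space $W$ is \emph{admissible} if it is local, $\pi_nW$ is a finitely generated $\Z_p$-module for $n\geq2$, and $\pi_1W$ has a finite subnormal series whose quotients embed in finitely generated $\Z_p$-modules.
\end{defn}

The spaces $BO$, $BSp$ and $BU$ are admissible. Additive maps between finitely generated $\Z_p$-modules are linear, and an abelian extension of two such modules is again one. It follows that admissible spaces are closed under homotopy pullbacks.

Let $X$ be simply connected and of finite type, and let $f\colon X\to W$ be a pointed map to an admissible space. Let $\wt W$ be the universal cover of the base component of $W$, and put
$$M=\coker(\pi_2X\otimes\Z_p\to\pi_2W)/\text{torsion}.$$
We define $W_f$ to be the fiber of the natural map $\wt W\to K(M,2)$. It is simply connected, and $f$ lifts to it. If $\pi_2X=0$, then $W_f=\wt P^2W$.

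\begin{lemma}\label{trunc}
The space $W_f$ is admissible.
\end{lemma}

\begin{proof}
Since $K(M,2)$ is admissible, it suffices to show that $\wt W$ is local. Let $U\to V$ be a $K/p$-equivalence of pointed connected spaces. The space $\map_*(V,\wt W)$ is the union of the components of $\map_*(V,W)$ that are trivial on $\pi_1$, and likewise for $U$. So we must show that a map $V\to W$ that is trivial on $\pi_1U$ is trivial on $\pi_1V$.

Every nontrivial subgroup of $\pi_1W$ maps nontrivially to a finitely generated $\Z_p$-module, and so has a quotient $\Z/p$. If the image of $\pi_1V$ were nontrivial, we would obtain a nonzero class in $H^1(V;\Z/p)$ vanishing on $U$. This contradicts the locality of $K(\Z/p,1)$.
\end{proof}

\begin{prop}\label{recog}
With $X$, $W$ and $f$ as above, suppose that $f$ is a $v_1$-equivalence and is injective on $K_*(-;\Z/p)$. Then $X\to W_f$ is the localization of $X$, and $X$ is durable.
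\end{prop}

\begin{proof}
Since $W$ is local, $f$ factors through the $p$-completion of $X$, and we replace $X$ by its completion. The lift $X\to W_f$ is a $v_1$-equivalence and is injective on $K_*(-;\Z/p)$. By Lemma~\ref{trunc}, only surjectivity remains to be proved.

Let $F$ be the fiber of $X\to W_f$. It is connected, $\pi_1F$ is a finite abelian $p$-group by the choice of $M$, and $\pi_2F$ is a finitely generated $\Z_p$-module. Consider the Moore--Postnikov factorization
$$X\longrightarrow W_2\longrightarrow W_1\longrightarrow W_f .$$
The fiber of the first map is the $2$-connected cover of $F$. A higher cover is acyclic by Theorem~\ref{phi}(3), and $K(\pi,n)$ is acyclic for $n\geq3$ by \cite{AH}. Hence this fiber is acyclic, and $X\to W_2$ is a $K/p$-equivalence.

As $X$ is simply connected, the other two maps are principal fibrations, with groups $\mathcal G=K(\pi_2F,2)$ and $\mathcal G=K(\pi_1F,1)$. In each case $K_1(\mathcal G;\Z/p)=0$, and the Pontryagin ring $K_0(\mathcal G;\Z/p)$ is the ring of locally constant $\F_p$-valued functions on a profinite set. For $K(\pi,1)$ with $\pi$ a finite abelian $p$-group, this set is the character group of $\pi$. For $K(\Z_p,2)$ it is $\Z_p$, and $K(\pi,2)$ is acyclic when $\pi$ is finite \cite{AH}.

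Every module over such a ring is flat. The bar spectral sequence of each principal fibration is therefore concentrated in filtration zero. So the homology of the total space maps onto that of the base.
\end{proof}

\section{Relations in the representation ring}

We now construct the two maps from which the tower is made. The main point is to verify that certain complex classes are real or quaternionic.

\subsection{Types}

We say that a class in $\wt K^0(X)$ has \emph{type $0$} if it comes from $\wt{KO}{}^0(X)$, and \emph{type $1$} if it comes from $\wt{KSp}{}^0(X)$. Types are read modulo $2$, and a class may have both. We write $\bar x=\psi^{-1}x$. A space is \emph{standard} if it is the classifying space of a compact Lie group or a finite product of copies of $BO$, $BSp$ and $BU$.

\begin{lemma}\label{types}
Let $X$ be standard.
\begin{enumerate}
\item[(1)] We have $K^1(X)=0$, and the maps from $\wt{KO}{}^0(X)$ and $\wt{KSp}{}^0(X)$ to $\wt K^0(X)$ are injective.
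\item[(2)] The classes of a given type form a $\Z_p$-submodule, and types add under products.
\item[(3)] For any $x\in\wt K^0(X)$, the class $x+\bar x$ has both types and $x\bar x$ has type $0$.
\item[(4)] If $x$ has type $\ve$, then $\psi x$ has type $\ve$ and $\theta x$ has type $p\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact Lie group $\mathcal G$, the groups $KO^0$, $KSp^0$ and $K^0$ of $B\mathcal G$ are the completions of $RO(\mathcal G)$, $RSp(\mathcal G)$ and $R(\mathcal G)$, and $K^1(B\mathcal G)=0$ \cite{AS}. Completion is exact on finitely generated modules over the Noetherian ring $RO(\mathcal G)$, which gives (1). For products of $BO$, $BSp$ and $BU$, pass to the limit over products of $O(n)$, $Sp(n)$ and $U(n)$. There are no $\lim^1$ terms, because the groups involved are compact.

Part (2) and the statement about $x+\bar x$ follow from the usual pairings and forgetful maps. The remaining statements can be checked on the universal classes over $BU$, $BO$ and $BSp$, and hence by (1) on virtual representations. For these, $x\bar x$ is real. Also $RO\oplus RSp$ is a $\Z/2$-graded $\lambda$-ring, in which $\psi$ and $\theta$ have weights $g$ and $p$.
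\end{proof}

Conjugation defines an involution $j\mapsto j^*$ of $J$. When $j=j^*$, put $\ve_j=0$ if $\rho_j$ is real and $\ve_j=1$ if it is quaternionic. Then $x_j$ has type $\ve_j$, since a quaternionic representation has even dimension.

\begin{defn}
An \emph{$A$-family} on a standard space $X$ is a family $(a_j)_{j\in J}$ in $\wt K^0(X)$ such that $\bar a_j=a_{j^*}$, and such that $a_j$ has type $\ve_j$ whenever $j=j^*$. An \emph{$A'$-family} is defined in the same way, with $p\ve_j$ in place of $\ve_j$.
\end{defn}

By Lemma~\ref{types}(1), $A$-families and $A'$-families on $X$ are the same as pointed homotopy classes of maps from $X$ to $A$ and to $A'$. In particular we have a map $x\colon BG\to A$. We also write $x=(x_j)$ for the universal family on $A$.

Consider indeterminates $X_j$ and $Y_j$ with the involution $j\mapsto j^*$. For $j=j^*$ give them the types $\ve_j$ and $p\ve_j$. The type of a self-conjugate monomial is the sum of the types of its self-conjugate variables, counted with multiplicity. A polynomial over $\Z_p$ has \emph{type $\ve$} if it is a linear combination of self-conjugate monomials of type $\ve$ and of sums $m+\bar m$, where $m$ is any monomial. Types add under products. For odd $p$, every self-conjugate polynomial has both types.

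By Lemma~\ref{types}, a polynomial of type $\ve$ without constant term takes a value of type $\ve$ when an $A$-family is substituted for $X$ and an $A'$-family for $Y$. In $R(G)$ the converse holds.

\begin{lemma}\label{poly}
If $f(x)\in R(G)$ is real (respectively quaternionic), then the polynomial $f$ has type $0$ (respectively $1$).
\end{lemma}

\begin{proof}
Let $R_0$ and $R_1$ be the real and quaternionic parts of $R(G)$. Let $T_\ve\subset R_\ve$ be the integral span of the self-conjugate monomials of type $\ve$ in the $x_j$ and of the sums $m+\bar m$. The monomials form a basis permuted by conjugation, so every self-conjugate element lies in $T_0+T_1$. By the classification of irreducible representations into three types, $R_0\cap R_1$ consists of the elements $z+\bar z$. It is therefore contained in both $T_0$ and $T_1$.

Now let $z\in R_\ve$, and write $z=t+t'$ with $t\in T_\ve$ and $t'\in T_{1-\ve}$. Then $t'\in R_0\cap R_1\subset T_\ve$, so $z\in T_\ve$.
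\end{proof}

For $f\in\Z_p[X]$ define
$$\delta f=\frac{f(X^p+pY)-f(X)^p}{p}\in\Z_p[X,Y].$$
Then $\theta(f(a))=(\delta f)(a,\theta a)$ for any family $a$, and $\delta$ commutes with conjugation.

\begin{lemma}\label{delta}
If $f$ has type $\ve$, then $\delta f$ has type $p\ve$.
\end{lemma}

\begin{proof}
Only $p=2$ needs an argument. We have
$$\delta(f+f')=\delta f+\delta f'-ff',\qquad
\delta(cf)=c\,\delta f+\tfrac{c-c^2}{2}f^2\quad(c\in\Z_2).$$
A product of two polynomials of the same type has type $0$. So it suffices to treat the two kinds of spanning elements. If $m$ is a self-conjugate monomial, then $\delta m$ is self-conjugate and involves only even powers of the $X_j$. Hence it has type $0$. For any monomial $m$, the polynomial $\delta(m+\bar m)=\delta m+\overline{\delta m}-m\bar m$ also has type $0$.
\end{proof}

\subsection{The Relations and Their Syzygy}

Define $S_j,P_j\in\Z[X]$ by $\psi x_j=S_j(x)$ and $\theta x_j=P_j(x)$ in $R(G)$, and put $D_j=\delta S_j$. These polynomials have no constant terms, and conjugation interchanges the indices $j$ and $j^*$. For $j=j^*$, Lemmas~\ref{poly} and \ref{delta} show that $S_j$, $P_j$ and $D_j$ have the types $\ve_j$, $p\ve_j$ and $p\ve_j$. The equality $\theta\psi x_j=\psi\theta x_j$ in the polynomial ring $R(G)$ gives the identity
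\begin{equation}\label{commute}
D_j(X,P(X))=P_j(S(X)).
\end{equation}

Let $B=A\times A'$, with universal families $u$ and $v$. On $A$, the family $\psi x-S(x)$ is an $A$-family and $\theta x-P(x)$ is an $A'$-family. They define a map
$$k=(\psi x-S(x),\ \theta x-P(x))\colon A\longrightarrow B,$$
whose composite with $x\colon BG\to A$ is null.

Put $C(s,t)=((s+t)^p-s^p-t^p)/p$, so that $\theta(s+t)=\theta s+\theta t-C(s,t)$. On $A\times B$ define
\begin{equation}\label{hdef}
h_j=\theta u_j-\psi v_j+D_j(x,P(x)+v)-P_j(S(x)+u)-C(S_j(x),u_j).
\end{equation}
Each of the five terms is an $A'$-family. For the last term, this is because $C$ is homogeneous of degree $p$. We obtain a map $h\colon A\times B\to A'$.

\begin{prop}\label{syzygy}
The map $h$ is null on $A\times *$, and the composite $h\circ(1,k)\colon A\to A'$ is null.
\end{prop}

\begin{proof}
By Lemma~\ref{types}(1) we may calculate in complex $K$-theory. Setting $u=v=0$ in (\ref{hdef}) gives zero, by (\ref{commute}). Now set $u=\psi x-S(x)$ and $v=\theta x-P(x)$. Then
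\begin{align*}
\theta\psi x_j&=\theta(S_j(x)+u_j)=D_j(x,P(x)+v)+\theta u_j-C(S_j(x),u_j),\\
\psi\theta x_j&=\psi(P_j(x)+v_j)=P_j(S(x)+u)+\psi v_j .
\end{align*}
Thus $h_j=\theta\psi x_j-\psi\theta x_j=0$.
\end{proof}

\subsection{A Koszul Complex}

Let
$$N=\Lambda\otimes_{\Z_p[\pm1]}Q,\qquad e_j=1\otimes q_j .$$
A self-conjugate index contributes a summand $\Z_p[[\Gamma]]$ to $N$, and a conjugate pair contributes a summand $\Lambda$. Sending $e_j$ to the stabilization of the $j$th universal class therefore gives identifications
$$K^0(\Phi A)=N,\qquad K^0(\Phi A')=N,\qquad K^0(\Phi B)=N\oplus N .$$
The group $K^1$ vanishes on all three spectra. Define commuting endomorphisms of $N$ by
$$a=\psi\otimes1-1\otimes\psi,\qquad b=1\otimes\theta .$$
Let $h_0\colon B\to A'$ be the restriction of $h$ to $*\times B$.

\begin{prop}\label{koszul}
The sequence
$$0\to K^0(\Phi A')\xrightarrow{(\Phi h_0)^*}K^0(\Phi B)\xrightarrow{(\Phi k)^*}K^0(\Phi A)\longrightarrow Q/\theta Q\to0$$
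is exact, where the last map sends $\lambda e_j$ to the class of $\lambda q_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{stab}, products and values of $\theta$ stabilize to zero. The linear parts of $S$ and $P$ are the matrices of $\psi$ and $\theta$ on $Q$. The linear part of $D_j(0,v)=S_j(pv)/p$ is that of $S_j(v)$. Hence
$$(\Phi k)^*(n,n')=an-bn',\qquad (\Phi h_0)^*(n)=(-bn,-an).$$
Up to sign, this is the Koszul complex of $a$ and $b$.

There is an isomorphism $N\cong\Z_p[[\Gamma]]\otimes Q$ given by $\gamma\otimes q\mapsto[\gamma]\otimes\gamma q$ for $\gamma\in\Z_p^\times$. It carries $a$ to $([g]-1)\otimes\psi$. The group $\Gamma$ is the product of $\Z_p$ and a cyclic group of order prime to $p$, and $[g]$ generates it topologically. So $[g]-1$ is injective on $\Z_p[[\Gamma]]$, with cokernel $\Z_p$.

It follows that $a$ is injective, and that $\lambda\otimes q\mapsto\lambda q$ identifies its cokernel with $Q$. On this cokernel $b$ induces $\theta$, which is injective by (\ref{eigen}). The Koszul complex is therefore a resolution of $Q/\theta Q$.
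\end{proof}

\section{The Localization Theorem}

We first construct the tower and prove the main theorem. We then deduce the case of homogeneous spaces and record some consequences.

\subsection{Construction of the Tower}

Let $E$ be the homotopy fiber of $k\colon A\to B$, and let $i\colon\Omega B\to E$ be the inclusion of the fiber of $E\to A$. By Proposition~\ref{syzygy}, $h$ factors through $A_+\wedge B=(A\times B)/(A\times*)$. Consider the composite
$$E\longrightarrow A\xrightarrow{(1,k)}A_+\wedge B\xrightarrow{\ h\ }A'.$$
It is null for two reasons. A point of $E$ includes a path from its image under $k$ to the base point, and this gives one nullhomotopy. Any pointed nullhomotopy of $h\circ(1,k)$ on $A$ gives another. Their difference is a map
$$w\colon E\longrightarrow\Omega A'.$$
Over the base point of $A$ the second nullhomotopy is constant, so
\begin{equation}\label{restr}
w\circ i\simeq\pm\,\Omega h_0 .
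\end{equation}
By varying the second nullhomotopy, we can add to $w$ any composite $E\to A\to\Omega A'$.

Since $k\circ x$ is null, $x$ lifts to a map $\tilde x\colon BG\to E$.

\begin{lemma}\label{lift}
The map $w$ can be chosen so that $w\circ\tilde x$ is null.
\end{lemma}

\begin{proof}
It suffices to show that $x^*\colon[A,\Omega A']\to[BG,\Omega A']$ is onto. The target is a sum of groups $\wt K^{-1}(BG)$, $\wt{KO}{}^{-1}(BG)$ and $\wt{KSp}{}^{-1}(BG)$. The first of these vanishes. The Bott sequence
$$\wt{KO}{}^0(BG)\xrightarrow{\ \eta\ }\wt{KO}{}^{-1}(BG)\longrightarrow\wt K^{-1}(BG)$$
then shows that $\eta$ is onto, and the same holds for $KSp$.

By Lemmas~\ref{types} and \ref{poly}, the image of $\wt{KO}{}^0(A)\to\wt{KO}{}^0(BG)$ contains every real virtual representation of dimension zero. The image is thus dense. It is also compact, so the map is onto. The same argument applies to $KSp$.
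\end{proof}

Fix any such $w$, and let $Y$ be its homotopy fiber. Then $Y$ is admissible, and $\tilde x$ lifts to a map
$$\iota\colon BG\longrightarrow Y.$$

\subsection{Proof of the Theorem --- Groups and Classifying Spaces}

\begin{prop}\label{v1}
The map $\iota$ is a $v_1$-equivalence.
\end{prop}

\begin{proof}
The cofiber sequence $\Phi E\to\Phi A\to\Phi B$ gives an exact sequence
$$0\to K^{-1}(\Phi E)\xrightarrow{(\Phi i)^*}K^0(\Phi B)\xrightarrow{(\Phi k)^*}K^0(\Phi A)\to K^0(\Phi E)\to0 .$$
By Proposition~\ref{koszul}, $K^0(\Phi E)=Q/\theta Q$. By the same proposition and (\ref{restr}), the map
$$(\Phi w)^*\colon K^{-1}(\Sigma^{-1}\Phi A')=K^0(\Phi A')\longrightarrow K^{-1}(\Phi E)$$
is an isomorphism. Also $K^0(\Sigma^{-1}\Phi A')=0$. The cofiber sequence $\Phi Y\to\Phi E\to\Sigma^{-1}\Phi A'$ now gives
$$K^1(\Phi Y)=0,\qquad K^0(\Phi Y)=Q/\theta Q,$$
where $q_j$ corresponds to the pullback of $\Phi x_j\in K^0(\Phi A)$.

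The map $(\Phi\iota)^*$ sends this class to $\Phi x_j\in K^0(\Phi BG)$. By Theorem~\ref{good}, $\Phi\iota$ is an isomorphism on $K^*$. It is a map of local spectra, so it is an equivalence.
\end{proof}

\begin{thm}\label{main}
The maps $BG\to\wt P^2Y$ and $G\to\wt P^2(\Omega Y)$ induced by $\iota$ are localizations. The spaces $BG$ and $G$ are durable, and their localizations are admissible.
\end{thm}

\begin{proof}
The map $K^*(A)\to K^*(BG)$ is onto, and its target is torsion-free. So the map is also onto in mod $p$ cohomology. By duality, $BG\to A$ is injective on $K_*(-;\Z/p)$, and therefore so is $\iota$.

The generators $\sigma x_j$ of the exterior algebra $K^*(G)$ come from $\Omega A$. So the same argument shows that $\Omega\iota\colon G\to\Omega Y$ is injective on $K_*(-;\Z/p)$.

Both maps are $v_1$-equivalences by Proposition~\ref{v1}, and $\pi_2BG=\pi_2G=0$. Proposition~\ref{recog} and Lemma~\ref{trunc} complete the proof.
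\end{proof}

This proves Theorem~\ref{intro1}.

\subsection{Proof of the Theorem --- Homogeneous Spaces}

Let $H$ be a compact connected Lie group with $\pi_1H$ torsion-free. Its commutator subgroup $H'$ is then simply connected, and $T=H/H'$ is a torus.

\begin{lemma}\label{torus}
There is a fiber sequence
$$LBH'\longrightarrow LBH\longrightarrow K(\pi_1H\otimes\Z_p,2).$$
The space $BH$ is durable, and $LBH$ is admissible and simply connected.
\end{lemma}

\begin{proof}
Localize $BH\to BT$ fiberwise \cite{DF}, and then complete at $p$. The base and the fiber are simply connected, and $LBH'$ is $p$-complete. By the fiber lemma of \cite{BK} we obtain a fiber sequence
$$LBH'\longrightarrow W\longrightarrow B\T,\qquad \T=K(\pi_1H\otimes\Z_p,1).$$
The map $BH\to W$ is a $K/p$-equivalence. It is also a $v_1$-equivalence, by Theorem~\ref{main} applied to $H'$. It remains to show that $W$ is local.

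Let $U\to V$ be a $K/p$-equivalence. Since $B\T$ is local, it suffices to compare the spaces of lifts to $W$ of a map $\xi\colon V\to B\T$ and of its restriction to $U$. Let $V_\xi$ and $U_\xi$ be the associated principal $\T$-fibrations. The two spaces of lifts are
$$\map(V_\xi,LBH')^{h\T}\quad\text{and}\quad\map(U_\xi,LBH')^{h\T}.$$
So we need only show that $U_\xi\to V_\xi$ is a $K/p$-equivalence.

A principal $K(\Z_p,1)$-fibration has a mod $p$ homology circle as fiber. It has a $K/p$-Thom class, pulled back from the reduced tautological line bundle on $K(\Z_p,2)$. The claim follows by applying the Gysin sequence once for each factor of $\T$.
\end{proof}

For a space $V$, let $K^V$ be the commutative $K$-algebra of maps from $V_+$ to $K$. The next lemma is a form of Hodgkin's K\"unneth theorem \cite{Hodgkin2}; see also \cite{MNN}. We include a proof of the version we need.

\begin{lemma}\label{EM}
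Let $G$ be a simply connected compact Lie group and $H$ a closed subgroup. For any map $V\to BG$, the natural map
$$K^V\otimes_{K^{BG}}K^{BH}\longrightarrow K^{V\times_{BG}BH}$$
is an equivalence.
\end{lemma}

\begin{proof}
By \cite{Segal} and \cite{AS}, $K^0(BH)$ is a finitely generated module over the regular local ring $K^0(BG)$, and $K^1(BH)=0$. Hence $K^{BH}$ is a perfect $K^{BG}$-module. Both sides therefore carry homotopy colimits in $V$ to homotopy limits. For a given $H$, this reduces the lemma to the case in which $V$ is a point.

Take first $H=1$, and let $r$ be the rank of $G$. The $\tor$ spectral sequence for $K\otimes_{K^{BG}}K$ begins with a free $K_*$-module of rank $2^r$. So its abutment is generated by at most $2^r$ elements. The generators of $\tor_1$ are permanent cycles, and they map to the classes $\pm\sigma x_j$ in $K^*(G)$. Thus the ring map $\pi_*(K\otimes_{K^{BG}}K)\to K^{-*}(G)$ is onto. Its target is free of rank $2^r$, so it is an isomorphism. This proves the lemma for the trivial subgroup and all $V$.

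For general $H$, the case in which $V$ is a point is the case of the trivial subgroup with $V=BH$.
\end{proof}

\begin{thm}\label{homog}
Let $G$ be a simply connected compact Lie group, and let $H_1$ and $H_2$ be closed connected subgroups with torsion-free fundamental groups. Form the homotopy pullbacks
$$X=BH_1\times_{BG}BH_2,\qquad W=LBH_1\times_{LBG}LBH_2,$$
and let $f\colon X\to W$ be the natural map. Then $LX\simeq W_f$, and $X$ is durable.
\end{thm}

\begin{proof}
The fibration $G\to X\to BH_1\times BH_2$ shows that $X$ is simply connected and of finite type. By Theorem~\ref{main} and Lemma~\ref{torus}, $W$ is admissible. Since $\Phi$ preserves homotopy pullbacks, the same results show that $f$ is a $v_1$-equivalence.

Localization does not change $K^V$. By Lemma~\ref{EM}, the composite
$$K^{LBH_1}\otimes_{K^{LBG}}K^{LBH_2}\longrightarrow K^W\longrightarrow K^X$$
is therefore an equivalence. So $f$ is onto in mod $p$ $K$-cohomology, and hence injective in mod $p$ $K$-homology. Now apply Proposition~\ref{recog}.
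\end{proof}

Taking $H_1=1$ gives Theorem~\ref{intro2}.

\subsection{Some Corollaries}

\begin{cor}\label{manifolds}
Let $X$ be one of the following spaces:
\begin{enumerate}
\item[(1)] a simply connected homogeneous space of a compact Lie group, with $\pi_2X$ torsion-free;
\item[(2)] the quotient of a simply connected compact Lie group $G$ by a free two-sided action of a closed connected subgroup $H\subset G\times G$, with $\pi_1H$ torsion-free.
\end{enumerate}
Then $X$ is durable at every prime, $LX$ is given by Theorem~\ref{homog}, and the homotopy groups of $LX$ are finitely generated $\Z_p$-modules. A $K/p$-equivalence between two such spaces is a $v_1$-equivalence.
\end{cor}

\begin{proof}
In case (1) we can write $X=G/H$ with $G$ compact and simply connected. Then $H$ is connected and $\pi_1H\cong\pi_2X$. In case (2), $X$ is the homotopy pullback of $BH\to BG\times BG$ and the diagonal of $BG$. So Theorem~\ref{homog} applies in both cases. A $K/p$-equivalence becomes a homotopy equivalence after localization, which gives the last statement.
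\end{proof}

The homotopy groups of $LBG$ can be calculated from the three-line spectral sequence of the tower. We record their ranks.

\begin{cor}
Let $d_1,\dots,d_r$ be the degrees of the Weyl group of the simply connected compact Lie group $G$. For $n\geq3$, the $\Z_p$-ranks of $\pi_nLBG$ and $\pi_nLG$ are the coefficients of $t^n$ in
$$(1+t)^2\sum_{i=1}^r t^{2d_i-2}\qquad\text{and}\qquad(1+t)^2\sum_{i=1}^r t^{2d_i-3},$$
respectively. The groups $\pi_2LBG$ and $\pi_2LG$ are finite.
\end{cor}

\begin{proof}
Rationally, the homotopy groups of $A$, $B$ and $A'$ lie in even degrees. By (\ref{restr}), the first differential of the tower is the complex
$$\pi_{2m}A\xrightarrow{\ k\ }\pi_{2m}B\xrightarrow{\ \pm h_0\ }\pi_{2m}A'.$$
Products vanish on spheres. After tensoring with $\Q$, this complex is therefore dual to the Koszul complex of $g^m-\psi$ and $p^{m-1}-\theta$ on the $(-1)^m$-eigenspace of $\psi^{-1}$ in $Q\otimes\Q$.

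By (\ref{eigen}), each degree $d_i=m$ contributes homology of ranks $1$, $2$ and $1$, and the other degrees contribute nothing. These classes lie in $\pi_{2m}Y$, $\pi_{2m-1}Y$ and $\pi_{2m-2}Y$. There is no further rational differential, since $\pi_{2m+1}A'\otimes\Q=0$. The result follows from Theorem~\ref{main}.
\end{proof}

\end{document}
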